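\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\Fb}{\overline F}
\newcommand{\Gt}{\widetilde G}

\title{Beyond spectral filters: Exact prediction limits and the value of unlabeled data under unknown covariance}
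\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Optimality results for high-dimensional prediction with an unknown covariance matrix usually compare spectral filters with one another, in a linear model where every observation has a label. We determine the limits of all prediction methods in the semi-supervised problem, for an arbitrary single-index response. The covariates are Gaussian, and the dimension and the labeled and unlabeled sample sizes grow proportionally. The minimax risk over rotations of the population converges to the risk of a scalar experiment, given by an explicit one-dimensional minimization. This holds for all but countably many label fractions, and without exception for log-concave models such as linear, logistic and probit regression. A single procedure attains the limit without knowing the covariance, the signal or the response model. For log-concave models we obtain a dichotomy. Unlabeled data are asymptotically worthless if the limiting population and signal-weighted spectral measures coincide, which is the condition for optimality of ridge regression found by Stark, K\"ostenberger and D\"ornemann. In every other case enough unlabeled data strictly help, and no finite ratio of unlabeled to labeled observations exhausts the gain.
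\end{abstract}

\section{Introduction}

Random matrix theory provides exact risk formulas for many regression estimators when the dimension is comparable to the sample size; see, e.g., \cite{DW18,HMRT22,GR25}. Stark, K\"ostenberger and D\"ornemann \cite{SKD26} established such a formula for every estimator
\begin{equation}\label{eq:filter}
\hat\beta(f)=f(X^\top X/n)\,X^\top y/n
\end{equation}
with a continuous filter $f$. Their limit involves the spectral distribution $H$ of the population covariance and the signal-weighted spectral measure $G$. For well-conditioned covariances, and under regularity conditions, they show that ridge regression is the best filter exactly when $G=H$. They ask how much can be gained otherwise, and whether the gain can be realized from data.

A gain is possible for $G\neq H$ because the covariates then carry information about the signal, even before any label is seen. The estimators \eqref{eq:filter} use this information in a restricted way. They are linear in the responses, and they ignore covariate vectors that come without a response. In applications, responses are often discrete and unlabeled observations are plentiful. This leads to the following problem.

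\begin{question}
What is the smallest prediction risk that any method can reach from $n$ labels and $N\geq n$ covariate vectors with unknown covariance, and what are the $N-n$ unlabeled vectors worth?
\end{question}

We assume that the statistician has no preferred coordinate system. Formally, we study the minimax risk over all simultaneous rotations of the covariance and the signal. This is also the smallest risk, at the given population, of any rotation-invariant method. Such methods include spectral filters, $\ell_2$-penalized M-estimators, inner-product kernel methods, and neural networks trained by gradient descent from a rotation-invariant initialization.

The difficulty is that the posterior distribution of the signal involves an integral over all eigenvectors of the covariance. We do not evaluate this integral. We use its convexity to show that, at the scale of the sample size, a few coarse spectral projections of the pooled Gram matrix form a sufficient statistic. This reduces the problem to inference about a Gaussian-process-like vector whose covariance is an explicit function $V$ of the Gram matrix.

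\paragraph*{Contribution}
We prove three main results.
\begin{enumerate}
\item Theorem~\ref{thm:main} gives the limiting mutual information, predictive distribution and minimax risk. It covers every response model with finite information and every proportion of unlabeled data. The covariance and the signal are deterministic, and no regularity of $H$ or $G$ is required.
\item Theorem~\ref{thm:adaptive} shows that one procedure attains this risk without knowledge of $H$, $G$ or the response model.
\item Theorem~\ref{thm:value} shows, for log-concave models, that unlabeled data are useless if and only if $G=H$. It also identifies the risk in the limit of abundant unlabeled data.
\end{enumerate}

\paragraph*{Related work}
Within the class \eqref{eq:filter}, Lecoiu, Mukherjee and Sur \cite{LMS26} find the optimal filter for spiked covariances and approximate it by self-distillation for general ones. Lu, Goodhill and Hu \cite{LGH26} attain the best filter by leave-one-out fitting. These works concern supervised linear regression and give no lower bound for other methods. Dicker \cite{Dicker16} proves that ridge regression is asymptotically minimax for isotropic designs. Equivariant oracles for covariance estimation are computed in \cite{LP11}, and lower bounds for rotation-invariant classifiers appear in \cite{Ng04,GYWB26}.

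Bayes-optimal errors in generalized linear models are known for i.i.d.\ designs \cite{BKMMZ19}, and for Gaussian priors combined with Gaussian designs of known covariance \cite{MLKZ20}. For rotationally invariant designs they are predicted by the replica method \cite{Kab08}; see \cite{ZJVM26} for algorithms. In these models the signal is independent of the design, so additional unlabeled rows carry no information. Our auxiliary Proposition~\ref{prop:shell} is essentially the Gaussian-prior case of the prediction in \cite{Kab08}. We know of no published proof for a general spectrum and include one. It draws on interpolation \cite{BM19}, contact-point arguments for Hamilton--Jacobi equations \cite{Mou21,CMX22}, the single-crossing property \cite{GWSV11} and Gaussian limits of random projections \cite{DF84,RP19}.

In semi-supervised regression, efficiency gains under misspecification are studied in \cite{CC18,Azr22}, and particular estimators are compared in \cite{YR22}. Exact limits are known for isotropic Gaussian mixtures \cite{LM19}. Transforming the spectrum of the pooled Gram matrix is a classical device \cite{CWS02}. Our results show that a procedure of this type is optimal, and they identify the transformation.

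\section{Preliminaries}\label{sec:prelim}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\Ent$ for Shannon entropy and $I(\cdot\,;\cdot\mid\cdot)$ for mutual information. The letter $\xi$ denotes a standard Gaussian variable or vector that is independent of everything else. Constants $C$ do not depend on $N$.

A \emph{channel} is a Markov kernel $P(\cdot\mid z)$ from $\R$ to a standard Borel space $\cY$. It is \emph{log-concave} if it has densities $L(y\mid z)$, with respect to a fixed measure, that are log-concave in $z$. We fix increasing finite partitions generating the $\sigma$-field of $\cY$. For a given one of them, $[y]$ is the cell containing $y$ and $[P]$ is the resulting channel.

We use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Let $w\in\R^m$ have finite fourth moments. The map $a\mapsto I(w;\sqrt a\,w+\xi\mid D)$ is concave, with derivative $\frac12\E\tr\Gamma_a$, where $\Gamma_a=\Cov(w\mid D,\sqrt a\,w+\xi)$. If $m=1$, then $\frac{d}{da}\E\Gamma_a=-\E\Gamma_a^2$ for $a>0$ \cite{GSV05,GWSV11}.
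\item\label{F2} Let $\cY$ be finite and let $y,y'\in\cY^N$ differ in at most $\varepsilon N$ coordinates on average, with $\varepsilon\le1/2$. By Fano's inequality, $|\Ent(y\mid D)-\Ent(y'\mid D)|\le N\{h_2(\varepsilon)+\varepsilon\log|\cY|\}$, where $h_2$ is the binary entropy.
\item\label{F3} If $w,w'\in\R^d$ have second moments at most $Cd$, then the differential entropies of $w+\xi$ and $w'+\xi$ differ by at most $C'\sqrt d\,W_2(w,w')$, where $W_2$ is the Wasserstein distance and $C'$ depends only on $C$ \cite[Propositions 1 and 2]{PW16}.
\end{enumerate}

Let $\gamma>0$ and let $H$ be a probability measure with compact support in $(0,\infty)$. The companion Marchenko--Pastur law $\Fb=\Fb_{\gamma,H}$ has Stieltjes transform $v$, where $v(\zeta)$ is the unique solution in $\mathbb C^+$ of
\begin{equation}\label{eq:MP}
\zeta=-\frac1v+\gamma\int\frac{t}{1+tv}\,dH(t),\qquad\zeta\in\mathbb C^+.
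\end{equation}
By \cite{SC95}, $v$ has continuous boundary values $v_0$ on $(0,\infty)$, and $\Fb$ consists of an atom $(1-\gamma)_+$ at zero and the density $\Im v_0/\pi$. We call $\{s>0:\Im v_0(s)>0\}$ the \emph{bulk}. For $s$ in the bulk, $v_0(s)$ solves \eqref{eq:MP} with $\zeta=s$, and the right-hand side has nonzero derivative there. Imaginary and real parts give
\begin{equation}\label{eq:bulk}
\gamma\int\frac{t^2|v_0(s)|^2}{|1+tv_0(s)|^2}\,dH(t)=1,\qquad
\gamma\int\frac{t}{|1+tv_0(s)|^2}\,dH(t)=s.
\end{equation}

\section{Exact prediction limits under unknown covariance}\label{sec:limits}

Let $x_0,\ldots,x_N$ be i.i.d.\ $\cN(0,\Sigma_N)$ vectors in $\R^p$ and set $z_i=x_i^\top\beta_N$. Given the covariates, the labels $y_i\sim P(\cdot\mid z_i)$ are independent. We observe $x_0,\ldots,x_N$ and $y_1,\ldots,y_n$, where $n\le N$, and we wish to predict $y_0$. Write $X=(x_1,\ldots,x_N)^\top$ and $K=XX^\top/N$.

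\begin{assumption}\label{ass}
The following hold as $N\to\infty$.
\begin{enumerate}[label=(A\arabic*)]
\item $p/N\to\gamma\in(0,\infty)$ and $n/N\to\alpha\in(0,1]$.
\item $\Sigma_N$ and $\beta_N$ are deterministic, the eigenvalues of $\Sigma_N$ lie in a fixed compact subset of $(0,\infty)$, and $\beta_N^\top\Sigma_N\beta_N=1$.
\item With $(t_j,e_j)$ the eigenpairs of $\Sigma_N$,
\[
\frac1p\sum_j\delta_{t_j}\Rightarrow H,\qquad
\frac1{|\beta_N|^2}\sum_j\langle\beta_N,e_j\rangle^2\delta_{t_j}\Rightarrow G.
\]
\item $0<I(z;y)<\infty$ for $z\sim\cN(0,1)$ and $y\sim P(\cdot\mid z)$.
\end{enumerate}
\end{assumption}

The normalization in (A2) moves the signal strength into the channel. Condition (A4) holds for every nonconstant channel with finitely many outputs, including noiseless classification.

The loss $\ell$ is either a bounded measurable loss with finitely many actions, or the squared loss with $\cY\subseteq\R$ and $\E y^2<\infty$. Define
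\[
\mathcal R_N=\inf_{\hat y}\ \sup_{O\in\mathsf O(p)}\ \E_{O\Sigma_NO^\top,\,O\beta_N}\,\ell(y_0,\hat y).
\]
The infimum is over all measurable functions of the observations, and these may depend on $P$ and on the orbit of $(\Sigma_N,\beta_N)$.

Let $\cD_N$ consist of the Gram matrix of $x_0,\ldots,x_N$ and the labels $y_1,\ldots,y_n$. The law of $(\cD_N,y_0)$ does not depend on $O$. If $O$ is Haar distributed, then, given the Gram matrix, the covariates are independent of the labels. The Bayes rule is therefore a function of $\cD_N$. It has constant risk and so is minimax. Hence
\begin{equation}\label{eq:bayes}
\mathcal R_N=\E\min_{\hat y}\E[\ell(y_0,\hat y)\mid\cD_N],
\end{equation}
and $\mathcal R_N$ is also the smallest risk of a rotation-invariant predictor at $(\Sigma_N,\beta_N)$.

The limit involves two functions of a parameter $r$. The first describes the channel. For $r\in[0,1]$, consider the scalar experiment
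\[
\omega_r\sim\cN(0,1-r),\qquad z=\omega_r+\sqrt r\,\xi,\qquad y\sim P(\cdot\mid z),
\]
and put
\[
I_P(r)=I(z;y\mid\omega_r),\qquad \mathcal R(r)=\E\min_{\hat y}\E[\ell(y,\hat y)\mid\omega_r].
\]
The second describes the population. Let $d\Gt(t)=t\,dG(t)/\int t\,dG$, and define
\begin{equation}\label{eq:V}
V(s)=\int\frac{d\Gt(t)}{|1+tv_0(s)|^2}\quad\text{for $s$ in the bulk},\qquad V(0)=0.
\end{equation}
Let $\mu$ be the distribution of $V$ under $\Fb$, and set
\begin{equation}\label{eq:J}
J_\mu(r)=\sup_{a\ge0}\ \frac12\int\log\frac{1+au}{1+ar}\,d\mu(u).
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass} holds.
\begin{enumerate}
\item We have
\begin{equation}\label{eq:info}
\frac1N I(z_1,\ldots,z_N;\,y_1,\ldots,y_n\mid K)\longrightarrow\min_{0<r\le1}\{\alpha I_P(r)+J_\mu(r)\}.
\end{equation}
\item If the minimizer $r_\star$ is unique, then $I(z_0;y_0\mid\cD_N)\to I_P(r_\star)$. For every bounded measurable $\varphi:\cY\to\R^d$, the vector $\E[\varphi(y_0)\mid\cD_N]$ converges in distribution to $\E[\varphi(y)\mid\omega_{r_\star}]$. Moreover,
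\[
\mathcal R_N\longrightarrow\mathcal R(r_\star).
\]
\item Given $\gamma,H,G$ and $P$, the minimizer is unique for all but countably many $\alpha$. If $P$ is log-concave, it is always unique. With $b=2I_P'$, it is then the only solution in $(0,1)$ of
\begin{equation}\label{eq:FP}
\int\frac{V(s)-r}{1+\alpha b(r)\{V(s)-r\}}\,d\Fb(s)=0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{example}[Regression]\label{ex:lin}
If $y=z+\sigma\xi$ with $\sigma>0$, then $b(r)=1/(\sigma^2+r)$. The minimax squared error tends to $\sigma^2+r_\star$, where
\[
\int\frac{d\Fb(s)}{\sigma^2+(1-\alpha)r_\star+\alpha V(s)}=\frac1{\sigma^2+r_\star}.
\]
In the special case without unlabeled data, $\sigma^2+r_\star$ is the harmonic mean of $\sigma^2+V$.
\end{example}

\begin{example}[Classification]\label{ex:probit}
The channel $y=\operatorname{sign}(z+\sigma\xi)$, $\sigma\ge0$, is log-concave. The minimax misclassification probability tends to
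\[
\frac1\pi\arccos\sqrt{\frac{1-r_\star}{1+\sigma^2}}.
\]
\end{example}

The rule in \eqref{eq:bayes} depends on the orbit and on the channel. This knowledge is not needed.

\begin{theorem}\label{thm:adaptive}
There is a sequence of randomized rotation-invariant predictors, depending only on $\cY$ and $\ell$, whose risk converges to $\mathcal R(r_\star)$ whenever Assumption~\ref{ass} holds and the minimizer in \eqref{eq:info} is unique.
\end{theorem}

\section{The value of unlabeled data}\label{sec:value}

We now fix the number of labels per dimension, $\kappa=\lim n/p$, and vary the amount of unlabeled data. Thus $\gamma=\alpha/\kappa$, the supervised problem is $\alpha=1$, and $\alpha\downarrow0$ corresponds to abundant unlabeled data. We write $r_\star(\alpha)$ for the minimizer.

Let $q$ be the density of the part of $\Gt$ that is absolutely continuous with respect to $H$. For a log-concave channel, let $r_\infty$ be the unique solution in $(0,1)$ of
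\begin{equation}\label{eq:rinf}
r=\int\frac{q(t)}{1+\kappa b(r)q(t)}\,dH(t),
\end{equation}
and put $r_\infty=0$ if $q=0$. This is the equation that governs Bayes prediction when $\Sigma_N$ is known and $\Sigma_N^{1/2}\beta_N$ has the prior $\cN(0,q(\Sigma_N)/p)$; compare \cite{MLKZ20}.

\begin{theorem}\label{thm:value}
Suppose that Assumption~\ref{ass} holds and that $P$ is log-concave. Then $r_\star(\alpha)$ is nondecreasing in $\alpha$ and tends to $r_\infty$ as $\alpha\downarrow0$. Moreover:
\begin{enumerate}
\item if $G=H$, then $r_\star(\alpha)=r_\infty$ for every $\alpha\in(0,1]$;
\item if $G\ne H$, then $r_\star(\alpha)>r_\infty$ for every $\alpha\in(0,1]$.
\end{enumerate}
\end{theorem}

In Examples~\ref{ex:lin} and~\ref{ex:probit} the risk is strictly increasing in $r_\star$, so the dichotomy applies to the risk itself. Suppose that $G=H$ in Example~\ref{ex:lin}. Then $r_\infty$ is the excess risk of tuned ridge regression \cite{DW18,SKD26}. Ridge regression on the labeled sample alone is therefore minimax, however many unlabeled observations competing methods receive in the proportional regime.

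If $G\neq H$, the supervised limit can always be beaten with enough unlabeled data, although the model is correctly specified. The gain can be the whole excess risk. If $G$ is singular with respect to $H$, then $r_\star(\alpha)\to0$ as $\alpha\downarrow0$, for every $\kappa>0$.

Our lower bounds rely on Gaussian covariates, and we make no claim about the running time of the procedure in Theorem~\ref{thm:adaptive}. For a general channel, part 2 of Theorem~\ref{thm:main} leaves out the exceptional label fractions at which the minimizer jumps.

\section{Proofs of the main results in Sections~\ref{sec:limits} and~\ref{sec:value}}\label{sec:proofs}

We first state five auxiliary results, which are proved in the Supplementary Material. A channel is \emph{regular} if $\cY$ is finite, it is not constant in $z$, and
\[
P(y\mid z)=\E P_0(y\mid z+\sigma\xi)
\]
for some $\sigma>0$ and some channel $P_0$ whose probabilities are bounded below by a positive constant. The probabilities of a regular channel are bounded below and Lipschitz in $z$.

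\begin{lemma}\label{lem:scalar}
Under (A4), $I_P$ is continuous and strictly increasing on $[0,1]$, with $I_P(0)=0$. The function $b=2I_P'$ is continuous on $(0,1]$ and satisfies $rb(r)<1$.
\begin{enumerate}
\item If $P$ is regular, then for every $a\ge0$ the function $r\mapsto I_P(r)-\frac12\log(1+ar)$ has a unique maximizer $r_a$ on $[0,1]$. Moreover, $r_0=1$, and $r_a=0$ for large $a$.
\item If $P$ is log-concave, then $rb(r)$ is strictly increasing and tends to zero as $r\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:J}
Let $\mu\ne\delta_0$ be a probability measure on $[0,\infty)$ with mean at most one. Then $J_\mu$ is finite, nonincreasing and convex in $\log r$, and $J_\mu(1)=0$. The supremum in \eqref{eq:J} is attained at any $a>0$ satisfying
\begin{equation}\label{eq:stat}
\int\frac{1+ar}{1+au}\,d\mu(u)=1.
\end{equation}
Suppose that $\mu_j\Rightarrow\mu$ with means at most one, and that $I_j\to I$ uniformly on $[0,1]$, all being continuous. Then $\min(I_j+J_{\mu_j})\to\min(I+J_\mu)$, and every limit point of minimizers is a minimizer.
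\end{lemma}

Let $\nu_N=N^{-1}\sum_i\langle u_i,z\rangle^2\delta_{\lambda_i}$, where $z=X\beta_N$ and $(\lambda_i,u_i)$ are the eigenpairs of $K$.

\begin{lemma}\label{lem:spectral}
In probability, $\nu_N\Rightarrow\nu$, where $\nu$ is a probability measure with $\nu(\{0\})=0$ and Stieltjes transform $v\int(1+tv)^{-1}d\Gt(t)$. The part of $\nu$ that is absolutely continuous with respect to $\Fb$ has density $V$. The law $\mu$ has mean at most one, differs from $\delta_0$ and $\delta_1$, and is weakly continuous in $\gamma$.
\end{lemma}

For $\delta\in(0,1]$, define the windows $\cW_0=\{0\}$ and $\cW_k=((k-1)\delta,k\delta]$, $k\ge1$. Let $\Pi_k$ be the spectral projection of $K$ onto $\cW_k$. Let $D_\delta$ consist of these projections and the eigenvalues of $K$.

\begin{proposition}[Coarse spectral projections are almost sufficient]\label{prop:suff}
For every $\sigma>0$ there is a constant $C_\sigma$ such that, for all $N$ and $\delta$,
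\[
I(z+\sigma\xi;\,K\mid D_\delta)\le C_\sigma N\sqrt\delta.
\]
\end{proposition}

\begin{proposition}\label{prop:shell}
Split the coordinates of $\R^N$ into a fixed number of blocks of sizes $d_j$. Let $x$ be uniform on a product of centered spheres of radii $\varrho_j$, one in each block, with $\varrho_j=0$ if $d_j=0$. Suppose that $d_j/N\to f_j$, $\varrho_j^2/N\to\nu_j$ and $\sum_j\nu_j=1$, and that
\[
\mu'=\sum_{j:f_j>0}f_j\,\delta_{\nu_j/f_j}\neq\delta_0.
\]
Let $z=Ux$ with $U$ independent and Haar distributed. Let $y$ be obtained by applying a regular channel $P$ to every coordinate of $z$. Then
\[
\frac1NI(z;y\mid U)\longrightarrow\min_{0<r\le1}\{I_P(r)+J_{\mu'}(r)\}.
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}, part 1}\label{sec:p1}

We prove a slightly more general statement. Suppose that the $N$ indices are divided into finitely many groups with limiting proportions $\alpha_j$, and that group $j$ is observed through a channel $P_j$ with finite, possibly zero, information. Then
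\begin{equation}\label{eq:groups}
\frac1NI(z;y\mid K)\longrightarrow\min_{0<r\le1}\Big\{\sum_j\alpha_jI_{P_j}(r)+J_\mu(r)\Big\}.
\end{equation}

\emph{Step 1: reduction to one channel.}
By exchangeability, the left-hand side depends only on the group sizes. Changing the channel at one index changes $I(z;y\mid K)$ by at most $\max_jI_{P_j}(1)$. We may therefore assign the groups independently with probabilities $\alpha_j$ and reveal the assignment. This defines one channel $P$ with $I_P=\sum_j\alpha_jI_{P_j}$. If $I_P=0$, both sides of \eqref{eq:groups} vanish, so assume (A4).

\emph{Step 2: reduction to a regular channel.}
The labels are independent given $z$, and each $z_i$ is $\cN(0,1)$. Hence
\[
0\le I(z;y\mid K)-I(z;[y]\mid K)\le N\,I(z_1;y_1\mid[y_1]).
\]
Likewise $0\le I_P(r)-I_{[P]}(r)\le I(z_1;y_1\mid[y_1])$. This bound tends to zero as the partition is refined, so we may take $\cY$ finite. Then
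\[
I(z;y\mid K)=\Ent(y\mid K)-N\Ent(y_1\mid z_1),\qquad I_P(r)=\Ent(y\mid\omega_r)-\Ent(y\mid z).
\]
By \ref{F2}, both $N^{-1}I(z;y\mid K)$ and $I_P(r)$ are continuous in $P$ for the $L^1(\cN(0,1))$ distance, uniformly in $N$ and $r$. Regular channels are dense for this distance, so we may take $P$ regular.

\emph{Step 3: regular channels.}
Choose $\delta_0\in[1/2,1]$ such that no multiple of any $2^{-j}\delta_0$ is an atom of $\nu$; this excludes only countably many values. Let $\delta=2^{-j}\delta_0$. The labels can be generated from $z+\sigma\xi$, so Proposition~\ref{prop:suff} gives
\begin{equation}\label{eq:coarse}
\Ent(y\mid K)\le\Ent(y\mid D_\delta)\le\Ent(y\mid K)+C_\sigma N\sqrt\delta.
\end{equation}
With probability tending to one, the spectrum of $K$ lies in a fixed finite union of windows. In probability, $\tr\Pi_k/N\to\Fb(\cW_k)$ and $|\Pi_kz|^2/N\to\nu(\cW_k)$. Set
\begin{equation}\label{eq:zprime}
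z'=\sum_{k:\Pi_k\ne0}\sqrt{N\nu(\cW_k)}\ \frac{\Pi_kz}{|\Pi_kz|},
\end{equation}
using an independent uniform direction in the range of $\Pi_k$ if $\Pi_kz=0$. Then $|z-z'|^2/N\to0$ in probability. Labels $y'$ generated from $z'$ can thus be coupled with $y$ so that they differ in $o(N)$ coordinates on average. By \ref{F2} and the Lipschitz continuity of $P$,
\[
I(z;y\mid D_\delta)=I(z';y'\mid D_\delta)+o(N).
\]
The law of $(K,z)$ is invariant under $(K,z)\mapsto(QKQ^\top,Qz)$ for $Q\in\mathsf O(N)$. Conditionally on the eigenvalues, $z'$ therefore follows the model of Proposition~\ref{prop:shell}, and observing the $\Pi_k$ is equivalent to observing $U$. By bounded convergence,
\[
\frac1NI(z';y'\mid D_\delta)\to\min(I_P+J_{\mu_\delta}),\qquad
\mu_\delta=\sum_{k:\Fb(\cW_k)>0}\Fb(\cW_k)\,\delta_{\nu(\cW_k)/\Fb(\cW_k)}.
\]
As $j\to\infty$, differentiation of measures along the nested windows and Lemma~\ref{lem:spectral} give $\mu_\delta\Rightarrow\mu$. Now \eqref{eq:coarse} and Lemma~\ref{lem:J} prove \eqref{eq:groups}. \qed

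\subsection{Proof of Theorem~\ref{thm:main}, part 2}\label{sec:p2}

Let $\cD\subseteq\cD'$ be data that are independent of $y_0$ given $z_0$. The chain rule gives
\begin{equation}\label{eq:chain}
I(z_0;y_0\mid\cD)-I(z_0;y_0\mid\cD')=I(y_0;\cD'\mid\cD)\ge0.
\end{equation}

\emph{Step 1: an upper bound.}
Let $K^0$ be the Gram matrix of $x_0,\ldots,x_N$, and let $g(k)=I(z;y_1,\ldots,y_k\mid K^0)$. By exchangeability,
\[
g(k+1)-g(k)=I(z_0;y_0\mid K^0,y_1,\ldots,y_k),
\]
and this is nonincreasing in $k$ by \eqref{eq:chain}. Average over $k$ between $n-\varepsilon N$ and $n$, and apply \eqref{eq:groups}. We obtain
\begin{equation}\label{eq:upper}
\limsup_N I(z_0;y_0\mid\cD_N)\le I_P(r),
\end{equation}
where $r$ is any minimizer in \eqref{eq:info} with $\alpha-\varepsilon$ in place of $\alpha$. As $\varepsilon\downarrow0$, Lemma~\ref{lem:J} gives $r\to r_\star$.

\emph{Step 2: the posterior under a small perturbation.}
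Add further independent covariate vectors, which together with $x_0$ form a group $T$ of size $m=\lfloor\varepsilon N\rfloor$. Let $K^+$ be the Gram matrix of all $N+m$ vectors. For $i\in T$, reveal $Y_i(s)=sz_i+B_i(s)$, where the $B_i$ are independent Brownian motions. Put
\[
\cD(s)=(K^+,y_1,\ldots,y_n,Y_T(s)),\qquad f_N(s)=\frac1mI(z_T;Y_T(s)\mid\cD(0)).
\]
Let $\mu^\varepsilon$ be the law $\mu$ for the ratio $\gamma/(1+\varepsilon)$. By \eqref{eq:groups}, $f_N(s)\to\{i(\varepsilon,s)-i(\varepsilon,0)\}/\varepsilon$, where
\[
i(\varepsilon,s)=\min_r\Big\{\alpha I_P(r)+\frac\varepsilon2\log(1+sr)+(1+\varepsilon)J_{\mu^\varepsilon}(r)\Big\}.
\]
This difference quotient lies between the values of $\frac12\log(1+sr)$ at minimizers of the two problems. By Lemmas~\ref{lem:J} and~\ref{lem:spectral}, these minimizers tend to $r_\star$ as $\varepsilon\downarrow0$. We may thus let $\varepsilon=\varepsilon_N\to0$ so slowly that $f_N(s)\to\frac12\log(1+sr_\star)$ for all rational $s$. By concavity the same holds for all $s$, and for the derivatives at $s>0$.

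Fix $s>0$ and set $\chi_s=r_\star/(1+sr_\star)$. By \ref{F1} and exchangeability, $\E\Var(z_0\mid\cD(s))\to\chi_s$. Subadditivity of differential entropy gives
\[
I(z_0;z_0+\xi\mid\cD(s))\ge f_N(s+1)-f_N(s)\longrightarrow\tfrac12\log(1+\chi_s).
\]
So the conditional entropy of $z_0+\xi$ asymptotically attains the Gaussian upper bound. Equivalently, the expected Kullback--Leibler divergence of its conditional law from $\cN(\E[z_0\mid\cD(s)],1+\chi_s)$ tends to zero.

Let $s=s_N\to0$ slowly enough that this remains true, and write $\cD^+=\cD(s_N)$ and $\omega=\E[z_0\mid\cD^+]$. By Pinsker's inequality, for every $\theta\in\R$,
\[
\E\big|\E[e^{i\theta z_0}\mid\cD^+]-e^{i\theta\omega-\theta^2r_\star/2}\big|\to0.
\]
Since $z_0\sim\cN(0,1)$, it follows that $\omega\Rightarrow\cN(0,1-r_\star)$. The conditional law of $z_0$ given $\cD^+$ hence converges in distribution to $\cN(\omega_{r_\star},r_\star)$. Approximating $z\mapsto\int\varphi\,dP(\cdot\mid z)$ in $L^1(\cN(0,1))$ by bounded continuous functions, we get
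\begin{equation}\label{eq:plus}
\E[\varphi(y_0)\mid\cD^+]\Rightarrow\E[\varphi(y)\mid\omega_{r_\star}].
\end{equation}

\emph{Step 3: removing the perturbation.}
Applied to the indicators of the cells, \eqref{eq:plus} yields $I(z_0;[y_0]\mid\cD^+)\to I_{[P]}(r_\star)$. Refining the partition gives $\liminf I(z_0;y_0\mid\cD^+)\ge I_P(r_\star)$. Together with Step 1 and \eqref{eq:chain}, this shows that
\[
I(z_0;y_0\mid\cD_N)\to I_P(r_\star),\qquad I(y_0;\cD^+\mid\cD_N)\to0.
\]
By Pinsker's inequality, \eqref{eq:plus} therefore holds with $\cD_N$ in place of $\cD^+$. For a bounded loss, take $\varphi=(\ell(\cdot,\hat y))_{\hat y}$ in \eqref{eq:bayes}. For the squared loss, truncate $y_0$ in $L^2$. \qed

\subsection{Proof of Theorem~\ref{thm:main}, part 3}

Let $r$ and $r'$ be minimizers for $\alpha<\alpha'$. Adding the two minimality inequalities gives $I_P(r')\le I_P(r)$, so $r'\le r$. The intervals spanned by the minimizers for different $\alpha$ thus have disjoint interiors, and only countably many are nondegenerate.

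Now let $P$ be log-concave. By Lemmas~\ref{lem:scalar} and~\ref{lem:J}, $\alpha I_P+J_\mu$ is strictly convex in $\log r$, so the minimizer is unique. Put $\theta=\alpha rb(r)\in(0,1)$. The left-hand side of \eqref{eq:FP}, divided by $r$, is
\[
\int\frac{u-r}{r(1-\theta)+\theta u}\,d\mu(u).
\]
The integrand is at least $-1/(1-\theta)$, and it tends to infinity for each $u>0$ as $r\downarrow0$. So the integral is positive for small $r$. At $r=1$ it is negative by Jensen's inequality, because $\mu\ne\delta_1$ has mean at most one. Hence \eqref{eq:FP} has a solution in $(0,1)$.

For any solution $r$, define $a$ by $ar/(1+ar)=\theta$. Then \eqref{eq:FP} is equivalent to \eqref{eq:stat}. The function
\[
r'\mapsto\alpha I_P(r')+\frac12\int\log\frac{1+aru/r'}{1+ar}\,d\mu(u)
\]
is convex in $\log r'$ and lies below $\alpha I_P+J_\mu$, with equality at $r$. Its derivative in $\log r'$ at $r$ is $\frac12\{\theta-\int au/(1+au)\,d\mu\}=0$. Thus $r$ is the minimizer. \qed

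\subsection{Proof of Theorem~\ref{thm:adaptive}}

Draw $\delta_0$ uniformly from $[1/2,1]$ and condition on it. Almost surely it has the property required in Section~\ref{sec:p1}. We define a countable list of candidate rules. A candidate is specified by
\begin{itemize}
\item one of the partitions of $\cY$, and a rational table indexed by its cells, representing $\ell$ or, for the squared loss, the value of $y$;
\item a regular channel $P'$ on the cells, from a countable dense family that is closed under rational mixing with the uniform distribution;
\item a width $\delta=2^{-j}\delta_0$, finitely many rationals $\nu_k'\ge0$, and a rational $\varepsilon\in(0,1/2)$.
\end{itemize}
The candidate computes the projections $\Pi_k$ of $K^0/(N+1)$. It models $z$ as a sum of independent uniform vectors of squared lengths $(N+1)\nu_k'$ in their ranges, observed through $P'$. It draws an integer $k$ uniformly from $[(1-\varepsilon)n,n)$ and computes the conditional law $\mathsf Q$ of $[y_0]$ given $[y_1],\ldots,[y_k]$ in this model. It then takes the action that is optimal for $\mathsf Q$ and the table. For the squared loss this is the $\mathsf Q$-mean of the table.

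\emph{Step 1: some candidate is nearly optimal.}
The functions $\ell(\cdot,\hat y)$, or $y$ itself, can be approximated by tables in $L^2$. It therefore suffices to make $\mathsf Q$ close in total variation to the law of $[y_0]$ given $\cD_N$, for a sufficiently fine partition.

Let $\cD^{k}=(K^0,[y_1],\ldots,[y_k])$. By \eqref{eq:chain}, by \eqref{eq:upper} for the channel $[P]$, and by part 2 of Theorem~\ref{thm:main},
\[
\limsup_N\ \max_{(1-\varepsilon)n\le k<n}I([y_0];\cD_N\mid\cD^{k})\le I_{[P]}(r)-I_{[P]}(r_\star).
\]
Here $r$ is a minimizer for the channel $[P]$ and the label fraction $(1-2\varepsilon)\alpha$. By Lemma~\ref{lem:J}, the bound is arbitrarily small for a fine partition and a small $\varepsilon$. Fix these two choices, and let $c$ be the number of cells.

Given a small $\eta>0$, choose $P'\ge\eta/c$ at average total-variation distance at most $2\eta$ from $[P]$. Next choose $\delta$ so that the error in \eqref{eq:coarse} for $P'$ is at most $\eta N$. Finally, choose the $\nu_k'$ close to $\nu(\cW_k)$. As in \eqref{eq:zprime}, labels $y'$ from the candidate's model can then be coupled with $[y]$ so that at most $3\eta N$ of the first $n$ differ on average, for large $N$.

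Let $\mathsf q(\cdot\mid D_\delta)$ be the model's law of these $n$ labels. Changing one label changes $\log\mathsf q$ by at most $\log(c/\eta)$. Hence
\[
-\E\log\mathsf q([y]\mid D_\delta)\le\Ent(y'\mid D_\delta)+3\eta N\log(c/\eta)\le\Ent([y]\mid K^0)+C\eta\log(1/\eta)N,
\]
where the second inequality uses \eqref{eq:coarse} and \ref{F2}. By the chain rule and exchangeability, the difference between the left-hand side and $\Ent([y]\mid K^0)$ is the sum over $k<n$ of the expected divergences of the law of $[y_0]$ given $\cD^k$ from $\mathsf Q$. For the random $k$, the expected divergence is thus at most $C\eta\log(1/\eta)/(\varepsilon\alpha)$. Letting $\eta\downarrow0$ and using Pinsker's inequality completes this step.

\emph{Step 2: selection.}
Set aside $\lfloor\sqrt N\rfloor$ labeled pairs, which changes neither $\alpha$ nor $\gamma$. Start the list with a constant rule. Among the first $\log N$ candidates, keep those whose tables are bounded by $\log N$. Train them on the remaining data, and select the one with the smallest average loss on the pairs set aside, each used separately as a test point.

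Given the training data and the randomization, the validation losses are i.i.d. Their standard deviation is $O(\log^2N)$, after subtracting $y^2$ in the case of the squared loss. The selected rule therefore has risk at most $O(N^{-1/4}\log^3N)$ above that of every retained candidate. By Step 1, its risk given $\delta_0$ has limit superior at most $\mathcal R(r_\star)$. These conditional risks are uniformly bounded because of the constant rule, so Fatou's lemma removes the conditioning. The matching lower bound is Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem~\ref{thm:value}}

Monotonicity follows from \eqref{eq:chain}, since $I_P(r_\star)=\lim I(z_0;y_0\mid\cD_N)$ and $I_P$ is strictly increasing. Put
\[
R(B)=\int\frac{q}{1+Bq}\,dH.
\]
If $q\ne0$, Lemma~\ref{lem:scalar} shows that $R(\kappa b(r))/r=\int q/\{r+\kappa rb(r)q\}\,dH$ decreases strictly from infinity to a value below one. Thus $r_\infty$ is well defined. In all cases, for $r\in(0,1]$,
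\begin{equation}\label{eq:compare}
r>r_\infty\quad\Longleftrightarrow\quad r>R(\kappa b(r)).
\end{equation}
From now on write $r=r_\star(\alpha)$, $B=\kappa b(r)$ and $e=\gamma B=\alpha b(r)$. Equation \eqref{eq:FP} is equivalent to
\begin{equation}\label{eq:FP2}
\int\frac{d\Fb}{1-er+eV}=1.
\end{equation}

\emph{The case $G=H$.}
Let $m_1=\int t\,dH$. Then $q(t)=t/m_1$, and \eqref{eq:bulk} gives $V(s)=s/(\gamma m_1)$. Equation \eqref{eq:FP2} says that $v(-\lambda)=B/m_1$ for $\lambda=m_1(1-er)/B>0$. Multiplying \eqref{eq:MP} at $\zeta=-\lambda$ by $v(-\lambda)$ gives $er=\gamma BR(B)$. Hence $r=R(B)$, that is, $r=r_\infty$.

\emph{The case $G\ne H$.}
Suppose that $r\le R(B)$. By \eqref{eq:compare}, it suffices to show that this forces $G=H$. Put
\[
\phi(t)=\frac{Bq(t)}{1+Bq(t)},\qquad\psi(t)=\frac{tv}{1+tv},
\]
so that $er\le\gamma\int\phi\,dH$. For $s$ in the bulk and $v=v_0(s)$, we have $\gamma\int|\psi|^2dH=1$ by \eqref{eq:bulk}, and $V(s)=\int|1-\psi|^2d\Gt$. Dropping the singular part of $\Gt$ gives
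\begin{equation}\label{eq:drop}
1-er+eV(s)\ge\gamma\int\Big\{|\psi|^2-\phi+\frac{\phi|1-\psi|^2}{1-\phi}\Big\}dH=\gamma\int\frac{|\psi-\phi|^2}{1-\phi}\,dH.
\end{equation}
Moreover, $1-\gamma\int\phi\psi\,dH=\gamma\int\psi(\bar\psi-\phi)\,dH$. This number is nonzero, because $\Im\psi>0$ and $\phi\ge0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\frac1{1-er+eV(s)}\le W(s):=\frac{\gamma\int(1-\phi)|\psi|^2\,dH}{|1-\gamma\int\phi\psi\,dH|^2}.
\end{equation}

To integrate $W$, take $v=v(\zeta)$ with $\zeta\in\mathbb C^+$, and define
\[
\Xi(\zeta)=\zeta-\gamma\int\frac{(1-\phi)t}{1+tv}\,dH=-\frac{1-\gamma\int\phi\psi\,dH}{v},
\]
where the equality is \eqref{eq:MP}. We have $\Im\Xi(\zeta)\ge\Im\zeta$ and $\Xi(iy)/(iy)\to1$ as $y\to\infty$. So $-1/\Xi$ is the Stieltjes transform of a probability measure $\varpi$. On the bulk, its Lebesgue density is $\Im\Xi/(\pi|\Xi|^2)=W\,\Im v_0/\pi$.

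If $\gamma<1$, then $-\zeta v(\zeta)\to1-\gamma$ and $\psi\to1$ as $\zeta=iy\to0$. Therefore
\[
\varpi(\{0\})=\frac{1-\gamma}{1-\gamma\int\phi\,dH}\ge\frac{\Fb(\{0\})}{1-er}.
\]
If $\gamma\ge1$, then $\Fb$ has no atom at zero. In both cases \eqref{eq:FP2} and \eqref{eq:CS} give
\[
1=\int\frac{d\Fb}{1-er+eV}\le\varpi(\R)=1.
\]
Consequently, \eqref{eq:drop} and \eqref{eq:CS} are equalities for some $s$ in the bulk. The first equality shows that $\Gt$ has no singular part. The second shows that
\[
\frac{\psi-\phi}{\psi(1-\phi)}=1-\frac{Bq(t)}{tv_0(s)}
\]
is $H$-almost everywhere constant. Thus $d\Gt$ is proportional to $t\,dH$, which means $G=H$.

\emph{The limit $\alpha\downarrow0$.}
We have shown that $r\ge r_\infty$. Suppose that $r\to\bar r>r_\infty$ along a sequence $\alpha\downarrow0$, so that $B\to\bar B=\kappa b(\bar r)>0$. For $\gamma<1$, let $F=\gamma^{-1}\Fb|_{(0,\infty)}$ and $\vartheta=\gamma V$. Then $\vartheta\,dF\le d\nu$. By \eqref{eq:FP}, \eqref{eq:FP2} and $er\le\alpha$,
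\[
r=\int\frac{V\,d\Fb}{1-er+eV}\le\frac1{1-\alpha}\int\frac{\vartheta}{1+B\vartheta}\,dF
\le\frac1{1-\alpha}\Big\{\int h^2\,d\nu+\frac1B\int(1-h)^2\,dF\Big\}
\]
for every bounded continuous $h$. Here we used $\vartheta/(1+B\vartheta)=\min_h\{h^2\vartheta+(1-h)^2/B\}$.

As $\gamma\to0$ we have $v(\zeta)\to-1/\zeta$. The Stieltjes transform of $F$ is $-\zeta^{-1}\int(1+tv)^{-1}dH$, and that of $\nu$ is given in Lemma~\ref{lem:spectral}. Hence $F\Rightarrow H$ and $\nu\Rightarrow\Gt$. Pass to the limit and minimize over $h$, using that continuous functions are dense in $L^2(\Gt+H)$. This gives $\bar r\le R(\bar B)$, which contradicts \eqref{eq:compare}. \qed

\appendix
\section*{Supplementary Material}

\section{Technical details for Section~\ref{sec:proofs}}

\subsection{Proof of Lemma~\ref{lem:scalar}}

Observing $\omega_r$ is equivalent to observing $\sqrt a\,z+\xi$ with $a=1/r-1$. Since $y$ and $\omega_r$ are independent given $z$,
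\[
I_P(r)=I(z;y)-I(y;\omega_r)=I(z;y)+\tfrac12\log r+I(z;\omega_r\mid y).
\]
Continuity at zero follows from $I(y;\omega_r)\uparrow I(y;z)$ as $r\downarrow0$. Put $\varsigma=\Var(z\mid y,\omega_r)$. By \ref{F1},
\begin{equation}\label{eq:b}
b(r)=\frac{\E(r-\varsigma)}{r^2},\qquad b'(r)=-\frac{\E(r-\varsigma)^2}{r^4},
\end{equation}
on $(0,1]$ and $(0,1)$, respectively. As $I(z;y)<\infty$, the law of $z$ given $y$ is absolutely continuous. So $\varsigma>0$ and $rb(r)<1$.

Also $r^2b(r)=\E(\E[z\mid y,\omega_r]-\omega_r)^2$. If this vanished for some $r\in(0,1)$, then $\omega\mapsto\E P(A\mid\omega+\sqrt r\,\xi)$ would have zero derivative for every measurable $A$. Then $P(A\mid\cdot)$ would be constant almost everywhere, contrary to (A4). Hence $b>0$ on $(0,1)$.

Let $P$ be regular. By \eqref{eq:b}, $b'+b^2=-\Var(\varsigma)/r^4$. If $\varsigma$ were constant, the laws of $z$ given $y$ would be Gaussian with a common variance, because $\varsigma$ is the second derivative of the log-Laplace transform of a Gaussian tilt of these laws. A finite mixture of such laws equals $\cN(0,1)$ only if they all coincide, which is excluded. So $b'+b^2<0$.

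At an interior critical point of $I_P(r)-\frac12\log(1+ar)$ we have $b=a/(1+ar)$, and the second derivative is $(b'+b^2)/2<0$. There is therefore at most one such point, and the maximizer is unique. Strict monotonicity gives $r_0=1$. Bounding the Kullback--Leibler divergence by the $\chi^2$-divergence gives $I_P(r)\le Cr$. Hence $r_a=0$ as soon as $\frac12\log(1+a)>C$.

If $P$ is log-concave, the Brascamp--Lieb variance inequality gives $\varsigma\le r$. Since $\varsigma>0$ and $b>0$, \eqref{eq:b} yields $(rb)'=\E[\varsigma(r-\varsigma)]/r^3>0$. Finally, $rb(r)\to0$ because $b$ is integrable at zero. \qed

\subsection{Proof of Lemma~\ref{lem:J}}

The integrand in \eqref{eq:J} is at most $\log(1+u/r)$, so $J_\mu$ is finite. It is clearly nonincreasing. Substituting $a=\theta/r$ writes $J_\mu$ as a supremum of convex functions of $\log r$. Jensen's inequality gives $J_\mu(1)=0$.

Suppose that \eqref{eq:stat} holds, and let $a'\ge0$. The ratio $(1+a'u)/(1+au)$ is an affine function of $1/(1+au)$, so its $\mu$-mean is $(1+a'r)/(1+ar)$. By Jensen's inequality, $a'$ does not give a larger value than $a$.

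Let $\mu_j\Rightarrow\mu$. For fixed $a$ the integrals in \eqref{eq:J} converge, so $\liminf J_{\mu_j}\ge J_\mu$. The integrand extends to an upper semicontinuous function of $(a,u)\in[0,\infty]\times[0,\infty)$, and its positive part is uniformly integrable. Passing to a convergent subsequence of near-maximizers gives $\limsup J_{\mu_j}\le J_\mu$. The functions are monotone and the limit is continuous, so the convergence is locally uniform on $(0,1]$. The choice $a=1/r$ gives
\[
J_{\mu_j}(r)\ge\frac12\int\log(1+u/r)\,d\mu_j-\frac12\log2.
\]
Since $\mu\ne\delta_0$, this keeps the minimizers away from zero. The last assertion follows. \qed

\subsection{Proof of Lemma~\ref{lem:spectral}}

Let $S=X^\top X/N$ and drop the index on $\Sigma$ and $\beta$. By \cite[Theorem 1]{RM11}, for $\zeta\in\mathbb C^+$,
\[
\beta^\top(S-\zeta)^{-1}\beta+\zeta^{-1}\beta^\top(1+v(\zeta)\Sigma)^{-1}\beta\longrightarrow0.
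\]
The Stieltjes transform of $\nu_N$ is $\beta^\top S(S-\zeta)^{-1}\beta$, which therefore converges to $v\int(1+tv)^{-1}d\Gt$. The measures $\nu_N$ are positive, their masses tend to one, and their supports are bounded with probability tending to one. So $\nu_N\Rightarrow\nu$. The bound $\nu_N([0,\varepsilon])\le\varepsilon|\beta|^2$ gives $\nu(\{0\})=0$.

Since $\Im\{v/(1+tv)\}=\Im v/|1+tv|^2$, the Lebesgue density of $\nu$ on the bulk is $V\,\Im v_0/\pi$. This identifies $V$ and shows that $\int V\,d\Fb\le1$. As $V>0$ on the bulk, $\mu\ne\delta_0$. If $\mu=\delta_1$, then $\nu=\Fb$ and $\int(1+tv)^{-1}d\Gt=1$. This is impossible, since the integral has negative imaginary part.

Fix $s$ in the bulk. The implicit function theorem gives a solution of \eqref{eq:MP} in $\mathbb C^+$ that is continuous in $(\zeta,\gamma')$ near $(s,\gamma)$. By uniqueness, it equals the Stieltjes transform of $\Fb_{\gamma',H}$ for $\zeta\in\mathbb C^+$. So $V(s)$ and the density at $s$ converge as $\gamma'\to\gamma$. The atoms at zero converge as well. By Scheff\'e's lemma, $\Fb_{\gamma',H}\to\Fb_{\gamma,H}$ in total variation, and the continuity of $\mu$ follows. \qed

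\section{Proof of Proposition~\ref{prop:suff}}

Replace $(\Sigma_N,\beta_N)$ by $(O\Sigma_NO^\top,O\beta_N)$ with $O$ Haar distributed. This does not change the law of $(K,z)$. Put
\[
\tilde z=z+\sigma\xi,\quad S=X^\top X/N,\quad w=X^\top\tilde z/N,\quad A=\Sigma_N^{-1}+\beta_N\beta_N^\top/\sigma^2,\quad h=\beta_N/\sigma^2.
\]
By (A2), $\|A\|$ and $|h|$ are bounded. The joint density of $(X,\tilde z)$ is proportional to $\exp\{-|\tilde z|^2/(2\sigma^2)+N\Phi(S,w)\}$, where
\[
\Phi(S,w)=\frac1N\log\E_O\exp\Big\{-\frac N2\tr(OAO^\top S)+N\langle Oh,w\rangle\Big\}.
\]
This formula makes sense for every symmetric $S$ and every $w$. The function $\Phi$ is convex, it is $|h|$-Lipschitz in $w$, and $\Phi(RSR^\top,Rw)=\Phi(S,w)$ for $R\in\mathsf O(p)$.

\emph{Step 1: rotations within windows.}
Let $E_k$ be the spectral subspace of $S$ for $\cW_k$. Suppose that the components of $w$ and $w'$ in each $E_k$ have equal lengths. We claim that
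\begin{equation}\label{eq:window}
\Phi(S,w')-\Phi(S,w)\le2\sqrt\delta\,(\|A\|+|h||w|).
\end{equation}
Let $R$ act in each $E_k$ as the reflection exchanging the two components, or as the identity if they agree. Write $RSR=S+\sqrt\delta\,T$. On $E_k$, the matrix $S$ is within $\delta/2$ of a multiple of the identity. So $T$ is block diagonal, and each block has trace zero, rank at most two and norm at most $\sqrt\delta$. By invariance, convexity and the Lipschitz bound,
\[
\Phi(S,w')=\Phi(S+\sqrt\delta\,T,w)\le\Phi(S,w)+\sqrt\delta\,\{\Phi(S+T,0)-\Phi(S,0)+2|h||w|\}.
\]
It remains to show that $\Phi(S+T,0)-\Phi(S,0)\le2\|A\|$.

The function $\phi(\lambda)=\Phi(\operatorname{diag}\lambda,0)$ is smooth, symmetric and convex, with $-\|A\|/2\le\partial_i\phi\le0$. Let $\lambda$ and $\lambda'$ be the eigenvalues of $S$ and $S+T$, matched in decreasing order within each block. Within block $k$ we have
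\[
\sum_i(\lambda_i'-\lambda_i)=0,\qquad\sum_i|\lambda_i'-\lambda_i|\le2\sqrt\delta,\qquad\lambda_i'\in\cW_k':=\cW_k+[-\sqrt\delta,\sqrt\delta],
\]
by the trace condition and the inequalities of Lidskii and Weyl. Symmetry and convexity imply that $\partial_i\phi(\lambda')=g(\lambda_i')$ for a continuous nondecreasing function $g$ whose total increase is at most $\|A\|/2$. Each point lies in at most $2+2/\sqrt\delta$ of the intervals $\cW_k'$. Therefore
\[
\phi(\lambda')-\phi(\lambda)\le\sum_ig(\lambda_i')(\lambda_i'-\lambda_i)
\le\sqrt\delta\sum_k\operatorname*{osc}_{\cW_k'}g\le(1+\sqrt\delta)\|A\|.
\]
This proves \eqref{eq:window}.

\emph{Step 2: averaging.}
Let $\mathcal G\subseteq\mathsf O(N)$ be the group of matrices commuting with all $\Pi_k$. Fix $Q\in\mathcal G$ and put $w''=X^\top Q\tilde z/N$. The components of $w$ and $w''$ in $E_0$ vanish. For $k\geq1$, both components in $E_k$ have squared length between $(k-1)\delta$ and $k\delta$ times $|\Pi_k\tilde z|^2/N$. Hence $w''$ is within $\sqrt{\delta/N}\,|\tilde z|$ of a vector $w'$ as in Step 1. Also $|w|\le\|K\|^{1/2}|\tilde z|/\sqrt N$.

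Applying \eqref{eq:window} with $w$ and $w'$ interchanged, we see that the conditional density $\mathsf p$ of $\tilde z$ satisfies
\[
\mathsf p(Q\tilde z\mid X)\ge e^{-N\sqrt\delta\,Z}\,\mathsf p(\tilde z\mid X),\qquad
Z=2\|A\|+|h|(1+2\|K\|^{1/2})\frac{|\tilde z|}{\sqrt N}.
\]
Here $\E Z\le C_\sigma$. Let $\bar{\mathsf p}(\tilde z\mid X)$ be the average of $\mathsf p(Q\tilde z\mid X)$ over the Haar measure of $\mathcal G$.

Two designs with the same $D_\delta$ have the form $X$ and $QXR$, with $Q\in\mathcal G$ and $R\in\mathsf O(p)$. Since $\mathsf p(Q\tilde z\mid QXR)=\mathsf p(\tilde z\mid X)$, the density $\bar{\mathsf p}$ depends on $X$ only through $D_\delta$. Consequently,
\[
I(\tilde z;K\mid D_\delta)\le I(\tilde z;X\mid D_\delta)\le\E\log\frac{\mathsf p(\tilde z\mid X)}{\bar{\mathsf p}(\tilde z\mid X)}\le C_\sigma N\sqrt\delta.\qquad\qed
\]

\section{Proof of Proposition~\ref{prop:shell}}

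We replace Gaussian observations by labels, one coordinate at a time, and show that a suitably minimized information stays constant. Put
\[
c(a)=\max_{0\le r\le1}\Big\{I_P(r)-\frac12\log(1+ar)\Big\}.
\]
By Lemma~\ref{lem:scalar}, the maximizer $r_a$ is unique and hence continuous in $a$. So $c$ is continuously differentiable, with $c'(a)=-r_a/\{2(1+ar_a)\}$. It is bounded and nonnegative, and it vanishes on $[a_{\max},\infty)$ for some finite $a_{\max}$.

\emph{Step 1: interpolation.}
Let $Y_i(u)=uz_i+B_i(u)$, with independent Brownian motions $B_i$. Define
\[
\cO(k,a)=\big(U,\ y_1,\ldots,y_k,\ (Y_i(u))_{i>k,\,u\le a}\big),\qquad
\Psi(k,a)=\frac1NI(z;\cO(k,a)\mid U),
\]
and
\[
M(k)=\min_{a\ge0}\{\Psi(k,a)+(1-k/N)c(a)\}.
\]
The minimum is attained at some $a_k\in[0,a_{\max}]$. Let $\mathcal C$ be $\cO(k,a)$ with $Y_{k+1}$ removed. By the chain rule,
\begin{equation}\label{eq:swap}
N\{\Psi(k+1,a)-\Psi(k,a)\}=I(z_{k+1};y_{k+1}\mid\mathcal C)-I(z_{k+1};Y_{k+1}(a)\mid\mathcal C).
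\end{equation}
This is bounded for bounded $a$. Denote it by $c(a)+\Delta(k,a)$. Then
\[
\Delta(k,a_{k+1})\le N\{M(k+1)-M(k)\}\le\Delta(k,a_k).
\]
We shall prove that, for every $\varepsilon>0$,
\begin{equation}\label{eq:const}
\max_{k\le(1-\varepsilon)N}N|M(k+1)-M(k)|\longrightarrow0.
\end{equation}
It suffices to show that $\Delta(k,a^N)\to0$ along any subsequence on which $k/N\to t<1$, $a^N\in\{a_k,a_{k+1}\}$ and $a^N\to a$. The functions $\Psi(k,\cdot)$ are concave and uniformly Lipschitz, so we may also assume that they converge locally uniformly to a concave function $\psi$. Then $a$ minimizes $\psi+(1-t)c$.

\emph{Step 2: the mean-square error is stable near $a$.}
Write
\[
m=N-k,\qquad w=(z_i)_{i>k},\qquad\hat w_u=\E[w\mid\cO(k,u)],\qquad e(u)=\E|w-\hat w_u|^2/m.
\]
By \ref{F1}, $\partial_u\Psi(k,u)=m\,e(u)/(2N)$. Put $\chi=r_a/(1+ar_a)$.

Suppose that $a>0$. A concave function plus a differentiable one can have an interior minimum only where the concave function is differentiable. So $\psi'(a)=(1-t)\chi/2$. If $a=0$, then $\chi=1$ and $\psi'(0+)\ge(1-t)/2$, while $e\le1+o(1)$ throughout. In both cases, concavity gives
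\begin{equation}\label{eq:stable}
\lim_{h\downarrow0}\limsup_N\big\{|e(a^N)-\chi|+|e(a^N+h)-\chi|\big\}=0.
\end{equation}

\emph{Step 3: concentration of the log-likelihood.}
Let $\E'$ denote expectation over an independent copy $x'$ of $x$, and put $z'=Ux'$ and $w'=(z'_i)_{i>k}$. Define
\[
L(u)=\log\E'\Big[\prod_{i\le k}P(y_i\mid z_i')\exp\big\{\langle Y(u),w'\rangle-u|w'|^2/2\big\}\Big].
\]
We claim that $\Var L(u)\le CN$ for bounded $u$. Rotations within the blocks can be absorbed into $U$, so we may fix $x$. Given $U$, changing one label changes $L$ by at most $C$, and $L$ is $C\sqrt N$-Lipschitz in $B(u)$. The Efron--Stein and Gaussian Poincar\'e inequalities give $\Var(L\mid U)\le CN$.

A change of $U$ of Frobenius norm $\eta$ moves $z$ and $z'$ by at most $C\sqrt N\eta$. For fixed labels and noise, this changes $L$ by at most $C(N+\sqrt N|B(u)|)\eta$. It also changes at most $CN\eta$ labels on average, under an optimal coupling. Thus $\E[L\mid U]$ is $CN$-Lipschitz. It is unchanged if $U$ is multiplied on the right by a reflection within one block that fixes $x$, so we may take $U\in\mathsf{SO}(N)$. The Poincar\'e inequality on $\mathsf{SO}(N)$ has constant $C/N$ \cite[Chapter 5]{Meckes}, and the claim follows.

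\emph{Step 4: concentration of the overlap.}
By It\^o's formula, $dL=\langle\hat w_u,dY\rangle-\frac12|\hat w_u|^2du$. The process $Y(u)-\int_0^u\hat w_s\,ds$ is a Brownian motion in the observation filtration. Therefore
\[
L(a^N+h)-L(a^N)-\frac12\int_{a^N}^{a^N+h}|\hat w_u|^2\,du
\]
is a stochastic integral with variance $O(N)$. By Step 3, the time integral has variance $O(N)$ as well.

The process $\hat w_u$ is a martingale bounded by $C\sqrt N$. Hence, for $a^N\le u\le a^N+h$,
\[
\frac1m\E\big||\hat w_u|^2-|\hat w_{a^N}|^2\big|\le C\{e(a^N)-e(a^N+h)\}^{1/2}.
\]
Since $z$ is uniform on a sphere, $|w|^2/m\to1$ in $L^1$. Combining these facts with \eqref{eq:stable} shows that $|\hat w_{a^N}|^2/m\to1-\chi$ in $L^1$.

Let $\lambda$ be the largest eigenvalue of $\Gamma=\Cov(w\mid\cO(k,a^N))$. Linear estimation from $Y(a^N+h)-Y(a^N)$ reduces the error along the corresponding eigenvector from $\lambda$ to at most $1/h$. So
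\[
\E\lambda\le m\{e(a^N)-e(a^N+h)\}+1/h,
\]
and $\E\lambda=o(m)$ by \eqref{eq:stable}. Let $w^1,w^2,\ldots$ be independent samples from the law of $w$ given $\cO(k,a^N)$. The conditional mean of $\langle w^1,w^2\rangle$ is $|\hat w_{a^N}|^2$. Its conditional variance is $\tr\Gamma^2+2\hat w_{a^N}^\top\Gamma\hat w_{a^N}\le CN\lambda$. Thus, in probability,
\begin{equation}\label{eq:overlap}
|w^1|^2/m\to1,\qquad\langle w^1,w^2\rangle/m\to1-\chi.
\end{equation}

\emph{Step 5: the law of one coordinate.}
The model is invariant when an element of $\mathsf O(m)$ acts simultaneously on $w$, on $Y$ and on the last $m$ rows of $U$. The law of $(w^1,\ldots,w^j)$ is therefore invariant under simultaneous rotations. Its first coordinates are distributed as the inner products of $w^1,\ldots,w^j$ with an independent uniform unit vector. By \eqref{eq:overlap}, they converge to a centered Gaussian vector with unit variances and covariances $1-\chi$.

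These limits, for all $j$, determine the limit of the random measure $\pi_N^+$, the law of $z_{k+1}$ given $\cO(k,a^N)$. It is Gaussian with variance $\chi$ and a random mean.

Let $\pi_N$ be the law of $z_{k+1}$ given $\mathcal C$. Then $\pi_N^+$ arises from $\pi_N$ by reweighting with $\exp\{-(\tilde Y-\sqrt{a^N}z)^2/2\}$, where $\tilde Y=\sqrt{a^N}z_{k+1}+\xi$. This weight is bounded, positive and jointly continuous, so the reweighting passes to weak limits. The pairs $(\pi_N,\tilde Y)$ are tight, and we let $\pi$ be any subsequential limit of $\pi_N$. Its reweighted version is almost surely Gaussian with variance $\chi$. Hence $\pi$ is Gaussian with variance $\chi/(1-a\chi)=r_a$, a point mass if $\chi=0$. Since $\E\pi=\cN(0,1)$, the mean of $\pi$ has law $\cN(0,1-r_a)$.

The first term on the right of \eqref{eq:swap} is the expectation of a bounded, weakly continuous function of $\pi_N$. It therefore tends to $I_P(r_a)$. The second term tends to $\frac12\log(1+ar_a)$, by \ref{F3} and the uniform bound on $\E z_{k+1}^4$. Thus $\Delta(k,a^N)\to0$, and \eqref{eq:const} is proved.

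\emph{Step 6: the endpoints.}
We have
\[
\Psi(0,a)\longrightarrow\Lambda(a):=\frac12\int\log(1+au)\,d\mu'(u).
\]
Indeed, a block with $f_j=0$ contributes $o(N)$ by the Gaussian capacity bound. A block with $f_j>0$ is within $W_2$-distance $O(1)$ of an isotropic Gaussian vector with the same second moment, so \ref{F3} applies. Hence $M(0)\to\min(\Lambda+c)$.

For $k=\lfloor(1-\varepsilon)N\rfloor$, we have $\Psi(k,0)\le M(k)\le\Psi(k,0)+C\varepsilon$. Also $\Psi(k,0)=N^{-1}I(z;y\mid U)+O(\varepsilon)$. So \eqref{eq:const} gives
\[
N^{-1}I(z;y\mid U)\longrightarrow\min_{a\ge0}\{\Lambda(a)+c(a)\}.
\]

It remains to identify this value. By continuity, every $r\in(0,1]$ equals $r_a$ for some $a$. For this $a$,
\[
\Lambda(a)+c(a)=I_P(r)+\Lambda(a)-\tfrac12\log(1+ar)\le I_P(r)+J_{\mu'}(r).
\]
Conversely, let $a$ minimize $\Lambda+c$. If $a=0$, the value is $I_P(1)=I_P(1)+J_{\mu'}(1)$. If $a>0$, the equation $\Lambda'(a)=-c'(a)$ shows that $r_a>0$ and that \eqref{eq:stat} holds for $\mu'$ and $r=r_a$. By Lemma~\ref{lem:J}, the value is then $I_P(r_a)+J_{\mu'}(r_a)$. \qed

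\end{document}
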